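# Sequential regular variation: the measure case

Claude

*Autonomous unpublished manuscript*

**Abstract.** The theorems of Croft, Kingman and Kendall deduce a limit along the reals from limits along sequences. They hold for continuous functions and, off a meagre set, for functions with the Baire property, but they fail for measurable functions. We show that one further parameter restores them, even if its effect tends to zero arbitrarily fast. In particular, a measurable function which converges along every arithmetic progression has an essential limit at infinity. If $x_n\uparrow\infty$, $x_{n+1}/x_n\to1$, and $a_nf(\lambda x_n+u)$ has a finite positive limit for all $(\lambda,u)$ in some rectangle, then $f$ is almost everywhere equal to a regularly varying function. The same holds in the de Haan and Beurling settings, with no uniformity assumed. We determine which Borel product sets can replace the rectangle for every such perturbation, and how many parameters are needed in several variables.

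**Keywords.** Kendall's Theorem, croftian theorems, regular variation, Beurling regular variation, essential limits, closed null sets, category-measure duality.

**Classification:** 26A03, 26A12, 28A05, 39B22.

## 1. Introduction.

A positive measurable function $f$ is *regularly varying* (RV) in Karamata's sense if, for some $\kappa$,
$$f(\lambda x)/f(x)\to\lambda^\kappa\qquad(x\to\infty,\ \forall\lambda>0).\tag{K}$$
By the Uniform Convergence Theorem (UCT) [BinGT, Th. 1.2.1], the limit is then locally uniform. The theories of Karamata, de Haan and Beurling are all instances of *general regular variation*,
$$[f(x+t\varphi(x))-f(x)]/h(x)\to K(t)\qquad(\text{locally uniformly in }t).\tag{GRV}$$

In applications such limits are often known only along a sequence. Call $(x_n)$ *admissible* if it is positive, increases to $\infty$, and satisfies $x_{n+1}/x_n\to1$. The passage from sequences to the reals rests on two results; see [BinGT, § 1.9].

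**Theorem K1** (Croft [Cro], Kingman [Kin1,2]). *If $f$ is continuous, $(x_n)$ is admissible, and $f(\lambda x_n)$ converges for each $\lambda$ in an open subinterval of $(0,\infty)$, then $f(x)$ converges as $x\to\infty$.*

**Theorem K2** (Kendall [Ken, Th. 16]). *If $f$ is positive and continuous, $(x_n)$ is admissible, and $a_nf(\lambda x_n)$ converges on such an interval to a positive continuous function of $\lambda$, then $f$ is RV.*

Both come from Baire's theorem. Bingham and Ostaszewski [BinO3] extended them to functions with the Baire property, and to (GRV).

For measurable functions, the usual setting of the subject, both are false. Lekkerkerker [Lek] and Haight [Hai] constructed sets of infinite measure which the sequences $(n\lambda)$ eventually avoid; see also [FehLT] and Davies's example in [BinO1, Th. 4.6]. The measure versions in [BinO3, § 6] therefore replace the sequence by the dense set $\mathbb Q_+$. Outside the Karamata setting they also assume local uniformity.

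We show that the sequence can be kept, and uniformity deduced. Fix any non-zero numbers $\varepsilon_n\to0$, independently of $f$, and ask for convergence at the points
$$(\lambda+\varepsilon_nu)\,x_n$$
for $(\lambda,u)$ in a small set. The choice $\varepsilon_n=1/x_n$ gives the affine images $\lambda x_n+u$. Both theorems then hold for measurable $f$, after $f$ is altered on one null set. To our knowledge this is new even for $x_n=n$.

The reason is geometric. A condition on the $n$th term defines a measurable bundle of parallel lines in the $(\lambda,u)$-plane. A non-null intersection of finitely many bundles may be nowhere dense. It nevertheless meets *every* line in some open set of lines, and so cannot be avoided by a later bundle of such lines, however thin. The precise statement is Steinhaus's argument [Ste] for several sets; compare the Affine Two-sets Lemma [BinO2, Lemma 2]. We write $|\cdot|$ for Lebesgue measure.

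**Proposition 1 (Many-sets Lemma).** *For $i\le r$, let $\psi_i:\mathbb R^d\to\mathbb R^{k_i}$ be linear and $A_i\subseteq\mathbb R^{k_i}$ measurable. For $U\subseteq\mathbb R^d$ open, put*
$$P:=U\cap\bigcap\nolimits_i\psi_i^{-1}(A_i).$$
*Let $\ell_0:\mathbb R^m\to\mathbb R^d$ be affine, with each $\psi_i\circ\ell_0$ onto. If $\ell_0^{-1}(P)$ is non-null, then so is $\ell^{-1}(P)$ for every affine $\ell$ close enough to $\ell_0$.*

**Proof.** Choose a closed ball $D\subseteq\ell_0^{-1}(U)$ which meets $\ell_0^{-1}(P)$ in a non-null set. For $\ell$ near $\ell_0$ we have $\ell(D)\subseteq U$. For such $\ell$, the image under $\psi_i\circ\ell$ of Lebesgue measure on $D$ is carried by a fixed ball and has density at most a fixed $M$.

Take a continuous $\chi_i$ within $\delta$ of $1_{A_i}$ in $L^1$ of that ball. Then
$$\|1_{A_i}\circ\psi_i\circ\ell-1_{A_i}\circ\psi_i\circ\ell_0\|_{L^1(D)}\le2M\delta+\|\chi_i\circ\psi_i\circ\ell-\chi_i\circ\psi_i\circ\ell_0\|_{L^1(D)}.$$
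The last term tends to $0$ as $\ell\to\ell_0$, and $\delta$ is arbitrary. So $|D\cap\ell^{-1}(P)|\to|D\cap\ell_0^{-1}(P)|>0$. $\square$

In § 2 we prove the croftian theorem for measurable sets (Theorem 1) and a uniformity theorem of Osgood type (Theorem 2). The measure forms of Theorems K1 and K2 are stated in § 3 (Theorem 3). They follow from our main result, Theorem 4, which treats (GRV) in § 4. In § 5 we show that the conditions on the parameter sets are exact (Theorem 5). Several variables are treated in § 6 (Theorem 6), and complements follow in § 7.

## 2. Croftian infinite combinatorics.

Throughout, $\varepsilon_n\ne0$ and $\varepsilon_n\to0$.

Let $\mathcal E$ be the $\sigma$-ideal of subsets of $\mathbb R$ which can be covered by countably many closed null sets; see [BarS]. Its members are both null and meagre. We need the following case of Solecki's covering theorem.

**Theorem S** [Sol, Th. 1]. *An analytic set not in $\mathcal E$ contains a $\mathcal G_\delta$ set not in $\mathcal E$.*

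**Definition 1.** Let $I$ be an open interval. A *test set over $I$* is a product $C\times B$, where $C\subseteq I$ is comeagre in $I$, and $B$ is analytic with $B\notin\mathcal E$.

A sequence of measurable sets $H_n$ is *essentially dense in $I$* if, for each open interval $J\subseteq I$, the set $H_n\cap J$ is non-null for infinitely many $n$.

Any rectangle is a test set, and so is a product of two dense null $\mathcal G_\delta$ sets. A test set over $I$ restricts to one over each open subinterval. No lower bound is placed on the measures of the $H_n$.

**Theorem 1 (Croftian theorem for measurable sets).** *Let $C\times B$ be a test set over $I$. For each $j\in\mathbb N$, let $(H^j_n)_n$ be essentially dense in $I$. Then there is $(t,u)\in C\times B$ such that, for every $j$,*
$$t+\varepsilon_nu\in H^j_n\quad\text{for infinitely many }n.$$

**Proof.** Take a $\mathcal G_\delta$ subset of $B$ as in Theorem S. Delete from it every rational interval which meets it in a member of $\mathcal E$. What remains is a non-empty $\mathcal G_\delta$, and its closure $\Sigma$ has this property:
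$$\text{every open interval meeting }\Sigma\text{ meets it in a non-null set.}\tag{1}$$
Thus $B\supseteq\Sigma\cap\bigcap_kO_k$, with each $O_k$ open and $O_k\cap\Sigma$ dense in $\Sigma$. Likewise $C\supseteq I\cap\bigcap_kW_k$, with each $W_k$ dense and open.

By a *cell* we mean a set of positive planar measure of the form
$$P=\{(t,u)\in J_1\times J_2:\ u\in\Sigma,\ \ t+\varepsilon_{n_i}u\in A_i\ \ (i\le r)\},$$
where $J_1\subseteq I$ and $J_2$ are bounded open intervals and the $A_i$ are compact. By (1), there are cells with $r=0$.

Let $P$ be a cell. By Fubini's theorem, some line $t=s_0$ meets $P$ in positive length. None of the forms $u$ and $t+\varepsilon_{n_i}u$ is constant on this line, because $\varepsilon_{n_i}\neq0$. So Proposition 1 gives an open interval $J\subseteq J_1$ and $\theta_0>0$ such that
$$\text{the line }t+\theta u=s\text{ meets }P\text{ in positive length}\qquad(s\in J,\ |\theta|<\theta_0).\tag{2}$$
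We can now refine $P$ to a smaller cell in three ways.

(a) *Shrinking $J_1$ into $W_k$.* Replace $J_1$ by an open interval whose closure lies in $J\cap W_k$. The result is a cell, by (2) with $\theta=0$.

(b) *Shrinking $J_2$ into $O_k$.* Define $P'$ like $P$, but without the condition $u\in\Sigma$. For some $u_0\in\Sigma\cap J_2$, the line $u=u_0$ meets $P'$ in positive length. By Proposition 1, the same holds for all $u$ in an open interval $J'$ with $u_0\in J'\subseteq J_2$. Replace $J_2$ by an open interval which meets $\Sigma$ and whose closure lies in $J'\cap O_k$. The result is a cell, by (1).

(c) *Adding a visit to $H^j_n$.* By essential density, there are arbitrarily large $n$ with $|\varepsilon_n|<\theta_0$ and $|H_n^j\cap J|>0$. Take a compact non-null $A\subseteq H^j_n\cap J$, and add the condition $t+\varepsilon_nu\in A$. The result is a cell, by (2) with $\theta=\varepsilon_n$ and Fubini's theorem.

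Apply (a) and (b) for every $k$. Interleave these with (c), applied infinitely often for every $j$ and with increasing $n$. The closures of the resulting cells are nested, compact and non-empty, so they have a common point $(t,u)$.

By (a), $t\in C$. By (b), and since $\Sigma$ is closed, $u\in B$. Every condition added in (c) is closed, so holds at $(t,u)$. $\square$

Osgood [Osg] showed that pointwise convergence of continuous functions has points of uniformity. Theorem 1 gives the analogue for measurable functions.

**Definition 2.** Measurable functions $f_n$ *converge essentially at $s$* to $c\in\mathbb R$ if, for each $\delta>0$, there is a neighbourhood $V$ of $s$ such that
$$|f_n-c|\le\delta\quad\text{a.e. on }V,\text{ for all large }n.$$
We use the same term for families indexed by a real $x\to\infty$.

**Theorem 2 (Uniformity).** *Let $f_n:\mathbb R\to\mathbb R$ be measurable, and let $C\times B$ be a test set over $I$. Suppose that*
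$$f_n(t+\varepsilon_nu)\to L(t,u)\in\mathbb R\qquad((t,u)\in C\times B).$$
*Then there is a set $R$, comeagre in $I$, at each point $s$ of which $f_n$ converges essentially to some $g(s)$.*

*If $I'\subseteq I$ is an open interval and $L\le p$ on $(C\cap I')\times B$, then $g\le p$ on $R\cap I'$. The same holds with $\geq$ for $\leq$.*

**Proof.** With $V$ ranging over the open neighbourhoods of $s$, put
$$g^+(s):=\inf_V\,\limsup_n\ \operatorname*{ess\,sup}_Vf_n,\qquad g^-(s):=\sup_V\,\liminf_n\ \operatorname*{ess\,inf}_Vf_n.$$
Then $g^-\le g^+$, with $g^+$ upper and $g^-$ lower semicontinuous. Let $R$ be the subset of $I$ on which they are equal and finite. This is exactly the set of points of essential convergence in $I$.

The rest of $I$ is covered by the countably many closed sets
$$\{g^-\le p,\ g^+\ge q\}\quad(p<q\text{ rational}),\qquad\{g^+=\infty\},\qquad\{g^-=-\infty\}.$$
We show that none contains a subinterval of $I$.

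Suppose one of the first kind does, and take $p<p'<q'<q$. The sequences of sets $\{f_n<p'\}$ and $\{f_n>q'\}$ are both essentially dense in that subinterval. By Theorem 1, $f_n(t+\varepsilon_nu)$ oscillates at some point of $C\times B$, a contradiction.

If $\{g^+=\infty\}$ contains a subinterval, apply Theorem 1 to $H^j_n:=\{f_n>j\}$. This gives a point of $C\times B$ where the sequence is unbounded, again a contradiction. The set $\{g^-=-\infty\}$ is treated in the same way. So $R$ is comeagre in $I$.

Finally, suppose $g(s)>p'>p$ for some $s\in R\cap I'$. Then the sets $\{f_n>p'\}$ are essentially dense near $s$. Theorem 1 gives a point of $(C\cap I')\times B$ where $L\ge p'$. This proves the assertion for $\le$, and the other follows by changing signs. $\square$

## 3. Characterization theorems: the Karamata setting.

We say that $f$ has an *essential limit* at infinity if it is a.e. equal to a function with a finite limit there. Functions on $(0,\infty)$ are extended by a constant to the left when necessary; this affects only finitely many terms of each sequence below.

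**Theorem 3 (Kingman's and Kendall's theorems for measurable functions).** *Let $f$ be measurable on $(0,\infty)$, let $(x_n)$ be admissible, and let $C\times B$ be a test set over an interval $I\subseteq(0,\infty)$.*

(i) *If $f((\lambda+\varepsilon_nu)x_n)$ has a finite limit for each $(\lambda,u)\in C\times B$, then $f$ has an essential limit at infinity.*

(ii) *Suppose that $f>0$, that $a_n>0$, and that*
$$a_nf((\lambda+\varepsilon_nu)x_n)$$
*has a finite positive limit for each $(\lambda,u)\in C\times B$. Then $f$ is a.e. equal to a regularly varying function $\tilde f$, and $a_n\sim c/\tilde f(x_n)$ for some $c>0$.*

Conversely, by the UCT, every RV function satisfies the hypothesis of (ii) with $a_n=1/f(x_n)$. So (ii) characterizes regular variation up to null sets. Nothing is assumed about how the limits depend on $(\lambda,u)$.

The proof is given at the end of § 4. Taking $x_n=n$ and $\varepsilon_n=1/n$ in (i) gives the following.

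**Corollary 1.** *A measurable function which converges along every arithmetic progression $n\lambda+u$ $(\lambda>0)$ has an essential limit at infinity.*

The version for sets comes directly from Theorem 1.

**Corollary 2.** *Let $H$ be measurable, with $|H\cap(y,\infty)|>0$ for every $y$, and let $(x_n)$ be admissible. Every test set over a subinterval of $(0,\infty)$ contains a point $(\lambda,u)$ with $\lambda x_n+u\in H$ infinitely often.*

**Proof.** For an open interval $J\subseteq(0,\infty)$, consecutive intervals $x_nJ$ eventually overlap. So each tail union of them contains a half-line. Hence the sets $H/x_n$ are essentially dense in $(0,\infty)$. Apply Theorem 1 with $\varepsilon_n=1/x_n$. $\square$

## 4. General regular variation.

Fix $\rho\ge0$. The *Popa group* is $\mathbb G:=\{t:1+\rho t>0\}$ with the operation $s\circ t:=s+t+\rho st$. It is isomorphic to $(\mathbb R,+)$ through
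$$w(t):=\rho^{-1}\log(1+\rho t),$$
read as $w(t)=t$ when $\rho=0$.

Let $\varphi>0$ be *self-equivarying* (cf. [Ost]). By this we mean that $\varphi(x)/x\to\rho$ and that, writing $x\circ_\varphi t:=x+t\varphi(x)$,
$$\eta_x(s):=\varphi(x\circ_\varphi s)/\varphi(x)\to1+\rho s\qquad(\text{locally uniformly on }\mathbb G).$$
Then $x\circ_\varphi t\to\infty$ locally uniformly on $\mathbb G$, and
$$(x\circ_\varphi s)\circ_\varphi t=x\circ_\varphi(s+t\eta_x(s)).\tag{3}$$

Call $(x_n)$ *$\varphi$-admissible* if it increases to $\infty$ and $(x_{n+1}-x_n)/\varphi(x_n)\to0$. The Karamata and de Haan settings have $\varphi(x)=x$. Beurling's self-neglecting functions have $\rho=0$.

**Theorem 4 (Kendall's theorem for general regular variation).** *Let $f$ be measurable, let $(x_n)$ be $\varphi$-admissible, and let $C\times B$ be a test set over an interval $I\subseteq\mathbb G$. Suppose that, for some $a_n>0$ and $b_n\in\mathbb R$,*
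$$\frac{f(x_n\circ_\varphi(t+\varepsilon_nu))-b_n}{a_n}\to L(t,u)\in\mathbb R\qquad((t,u)\in C\times B).$$
*Suppose also one of the following:*

(a) *$a_n=1$ for all $n$;*

(b) *(non-triviality) there are $p<q$ and open intervals $I_1,I_2\subseteq I$ with $L\le p$ on $(C\cap I_1)\times B$ and $L\ge q$ on $(C\cap I_2)\times B$.*

*Put $a(x):=a_n$ and $b(x):=b_n$ for $x_n\le x<x_{n+1}$. Then there are a function $\tilde f=f$ a.e. and a continuous $g$ such that, as $x\to\infty$,*
$$\frac{\tilde f(x\circ_\varphi t)-b(x)}{a(x)}\to g(t)\qquad(\text{locally uniformly on }\mathbb G).\tag{4}$$
*In particular, $\tilde f$ satisfies* (GRV) *with $h=a$ and $K=g-g(0)$. The kernel has one of the forms*
$$K(t)=\kappa w(t),\qquad K(t)=(e^{\gamma w(t)}-1)/\sigma,$$
*and in case* (a) *it has the first.*

**Proof.** *Step 1: a continuous parameter.* Put
$$F_x(t):=[f(x\circ_\varphi t)-b(x)]/a(x),\qquad f_n:=F_{x_n}.$$
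By Theorem 2, $f_n$ converges essentially at each point of a set $R$ comeagre in $I$.

For $x_n\le x<x_{n+1}$, write $x=x_n\circ_\varphi\tau$. As $x\to\infty$, admissibility gives $\tau\to0$, and so $\eta_{x_n}(\tau)\to1$. By (3),
$$F_x(t)=f_n(\tau+t\eta_{x_n}(\tau)).$$
This affine change of variable preserves null sets and tends to the identity. So $F_x$ also converges essentially at each point of $R$, with the same limit.

Let $S\supseteq R$ be the set of all points of $\mathbb G$ at which $F_x$ converges essentially, and let $g$ be the limit. By Definition 2, $g$ is continuous on $S$.

*Step 2: the norming functions.* Fix $s\in\mathbb G$ and put $y:=x\circ_\varphi s$. By (3),
$$F_x(s+t\eta_x(s))=\alpha_xF_y(t)+\beta_x,\qquad\alpha_x:=\frac{a(y)}{a(x)},\quad\beta_x:=\frac{b(y)-b(x)}{a(x)}.\tag{5}$$

Suppose that $t$ and $s\circ t$ both lie in $S$, and let $\delta>0$. There is a neighbourhood of $t$ such that, for each large $x$, almost every $t'$ in it satisfies both
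$$|F_y(t')-g(t)|\le\delta\quad\text{and}\quad|F_x(s+t'\eta_x(s))-g(s\circ t)|\le\delta.$$
Substituting such a $t'$ in (5) gives
$$g(s\circ t)+o(1)=\alpha_x\,(g(t)+o(1))+\beta_x.\tag{6}$$

We claim that, for all $s$ near $0$, $\alpha_x$ and $\beta_x$ have finite limits $\alpha(s)$ and $\beta(s)$.

In case (a), $\alpha_x=1$. Since $R$ is comeagre in $I$, for small $s$ there is $t\in R$ with $s\circ t\in R$. Then (6) shows that $\beta_x$ converges.

In case (b), for small $s$ we may likewise choose $t_i\in R\cap I_i$ with $s\circ t_i\in R$, for $i=1,2$. By Theorem 2, $g(t_2)-g(t_1)\ge q-p>0$. Subtracting the two instances of (6) shows that $\alpha_x$ converges. Then $\beta_x$ converges too.

*Step 3: $S=\mathbb G$.* Let $s$ be small and $t\in S$. For any neighbourhood $V$ of $t$, the set $s+\eta_x(s)V$ contains a fixed neighbourhood of $s\circ t$ once $x$ is large. So (5) and Step 2 give $s\circ t\in S$, with
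$$g(s\circ t)=\alpha(s)g(t)+\beta(s).\tag{7}$$
The set $S$ is non-empty, and every neighbourhood of $0$ generates $\mathbb G$. Hence $S=\mathbb G$.

*Step 4: the null set.* For each rational open interval $V$, consider the points $y\in V$ at which $f(y)$ lies outside the essential bounds of $f$ on $V$. Let $N$ be the union of these null sets.

Put $f^*(y):=\inf_{V\ni y}\operatorname{ess\,sup}_Vf$. Define $\tilde f(y):=f^*(y)$ if $y\in N$ and $f^*(y)$ is finite, and $\tilde f(y):=f(y)$ otherwise. If $c\le f\le c'$ a.e. on an open interval, then $c\le\tilde f\le c'$ everywhere on that interval.

So, with $\tilde f$ in place of $f$, the inequalities of Definition 2 hold everywhere on the open neighbourhoods concerned. As $S=\mathbb G$ and $g$ is continuous, compactness gives (4). Subtracting the case $t=0$ gives (GRV).

*Step 5: the kernel.* By (7), $K(s\circ t)=K(s)+\alpha(s)K(t)$ for small $s$ and all $t$. If $K$ vanishes near $0$, this equation makes it vanish identically, and we take $\kappa=0$.

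Otherwise choose a small $t_0$ with $K(t_0)\ne0$. Since $s\circ t_0=t_0\circ s$, for small $s$ we have
$$\alpha(s)=1+\sigma K(s),\qquad\sigma:=(\alpha(t_0)-1)/K(t_0).$$
If $\sigma=0$, as it is in case (a), then $K(s\circ t)=K(s)+K(t)$. If $\sigma\ne0$, then $m:=1+\sigma K$ satisfies $m(s\circ t)=m(s)m(t)$ and $m(0)=1$. By iteration, these identities extend from small $s$ to all $s$. Continuity now gives $K=\kappa w$ in the first case and $m=e^{\gamma w}$ in the second. $\square$

**Proof of Theorem 3.** Take $\varphi(x)=x$ and $\lambda=1+t$, and use case (a) of Theorem 4.

For (i), take $b_n=0$. Then (4) at $t=0$ says that $\tilde f(x)\to g(0)$.

For (ii), apply the theorem to $\log f$, with centring constants $-\log a_n$. The kernel is $\kappa\log\lambda$, which gives (K) for $\tilde f$. Taking $x=x_n$ and $t=0$ in (4) gives $a_n\tilde f(x_n)\to e^{g(0)}$. $\square$

**Remark.** If $f$ is approximately continuous, the set $N$ of Step 4 is empty. Theorems 3 and 4 then hold for $f$ itself, with ordinary limits.

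## 5. Thinning.

Neither factor of a test set can be made smaller. Let $\varphi$ and $(x_n)$ be as in § 4, and write
$$\Phi_n(t,u):=x_n\circ_\varphi(t+\varepsilon_nu).$$
Then $\Phi_n\to\infty$ uniformly on compact subsets of $\mathbb G\times\mathbb R$.

Call a measurable set $H$ an *obstruction* for $C\times B$ if it has these two properties:

- for each $(t,u)\in C\times B$, only finitely many $\Phi_n(t,u)$ lie in $H$;
- for some $y_j\to\infty$, both $H$ and its complement are non-null in each interval $[y_j,y_j+1]$.

Given an obstruction, $f:=1+1_H$ tends to $1$ along all the sequences tested. But it has no essential limit, and by the UCT it is not a.e. equal to an RV function. So the conclusions of Theorems 3 and 4 fail.

**Theorem 5 (Exact thinning).** (i) *If $B\in\mathcal E$, then $\mathbb G\times B$ has an obstruction, whatever the sequence $(\varepsilon_n)$.*

(ii) *If $C\subseteq\mathbb G$ is meagre, then $C\times\mathbb R$ has an obstruction for some sequence $(\varepsilon_n)$.*

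*Hence, for $C$ with the Baire property and $B$ analytic, Theorem 4 holds on $C\times B$ for every $(\varepsilon_n)$ if and only if $C$ is non-meagre and $B\notin\mathcal E$. The same is true of Theorem 3.*

**Proof.** Let $T_1\subseteq T_2\subseteq\cdots$ be compact intervals in $\mathbb G$ whose interiors exhaust it.

(i) Cover $B$ by increasing compact null sets $B_i$, and put $Q_i:=T_i\times B_i$. We choose intervals $Y_j=[j,j+\delta_j]$ inductively, with $0<\delta_j\le1/2$.

For $i<j$ and $0\le\delta\le1$, put
$$Z_{ij}(\delta):=Y_i\cap\{\Phi_n(z):\ z\in Q_i,\ n\in\mathbb N,\ \Phi_m(z)\in[j,j+\delta]\text{ for some }m\}.$$
Only finitely many pairs $(n,m)$ contribute. So these sets are compact, and they decrease to $Z_{ij}(0)$ as $\delta\downarrow0$.

The equation $\Phi_m(t,u)=j$ makes $t$, and so $\Phi_n(t,u)$, an affine function of $u$. Thus $Z_{ij}(0)$ lies in finitely many affine images of $B_i$, and is null. We may therefore choose $\delta_j$ with $|Z_{ij}(\delta_j)|\le2^{-j}\delta_i$ for all $i<j$. Put
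$$H_i:=Y_i\setminus\bigcup\nolimits_{j>i}Z_{ij}(\delta_j),\qquad H:=\bigcup\nolimits_iH_i.$$
Then $|H_i|\ge\delta_i/2$.

Let $z\in Q_k$. If the sequence $\Phi_n(z)$ visits some $H_i$ with $i\ge k$, then by construction it visits no $Y_j$ with $j>i$. So it visits only finitely many $H_i$. It visits each only finitely often, since it tends to $\infty$.

(ii) Cover $C$ by increasing compact nowhere dense sets $C_j\subseteq\operatorname{int}T_j$. Choose $y_j>y_{j-1}+1$ so large that the finite set
$$\mathbb M_j:=\{n:\ x_n\circ_\varphi T_j\text{ meets }[y_j,y_j+1]\}$$
contains no $n\le j$. Choose a closed interval $Y_j\subseteq[y_j,y_j+1/2]$, of positive length, which misses the nowhere dense set $\bigcup_{n\in\mathbb M_j}x_n\circ_\varphi C_j$.

Each $n$ belongs to only finitely many $\mathbb M_j$. So we may choose $0<\varepsilon_n\le1/n$ such that $\Phi_n(C_j\times[-j,j])$ misses $Y_j$ whenever $n\in\mathbb M_j$. Put $H:=\bigcup_jY_j$.

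Let $t\in C_k$ and $|u|\le k$. For large $n$ we have $t+\varepsilon_nu\in T_k$. For such $n$, a visit to $Y_j$ with $j\ge k$ would force $n\in\mathbb M_j$, and the choice of $\varepsilon_n$ excludes this. The remaining $Y_j$ are visited only finitely often.

For the last assertion, a non-meagre set with the Baire property is comeagre in some interval. $\square$

**Remark.** The case $B=\{0\}$ of (i) shows that the unperturbed theorems fail for measurable functions along *every* admissible sequence. Part (ii) shows that the right condition on the original parameter is one of category, even when $f$ is only measurable.

## 6. Several variables.

Essential density is defined in an open subset of $\mathbb R^k$ as in Definition 1, with balls in place of intervals.

**Theorem 6.** *Let $\pi_n,\pi:\mathbb R^d\to\mathbb R^k$ be linear and onto, with $\pi_n\to\pi$. The following are equivalent.*

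(i) *$\pi_n(\ker\pi)=\mathbb R^k$ for all large $n$.*

(ii) *Whenever $U\subseteq\mathbb R^d$ is non-empty, bounded and open, and $(H_n)$ is essentially dense in $\pi(U)$, some $z\in U$ has $\pi_nz\in H_n$ infinitely often.*

*In particular,* (ii) *requires $d\ge2k$. It holds for $\pi_n(t,u)=t+\varepsilon_nu$ on $\mathbb R^k\times\mathbb R^k$.*

**Proof.** Choose coordinates with $\pi(t,u)=t$. Then $\pi_n(t,u)=M_nt+E_nu$, where $M_n$ tends to the identity and $E_n\to0$. Condition (i) says that $E_n$ is onto for large $n$.

Assume (i). Let $V$ be an open ball with closure in $U$. Suppose that $P=V\cap\bigcap_{i\le r}\pi_{n_i}^{-1}(A_i)$ is non-null, with each $A_i$ compact and each $E_{n_i}$ onto. Some fibre $t=s_0$ meets $P$ in positive $(d-k)$-dimensional measure.

For large $n$, the fibre $\pi_n^{-1}(s)$ is parametrized by
$$u\mapsto(M_n^{-1}(s-E_nu),\,u).$$
By Proposition 1, it meets $P$ in positive measure for all large $n$ and all $s$ in a fixed ball about $s_0$. For some such $n>n_r$, that ball contains a compact non-null $A\subseteq H_n$. Then $P\cap\pi_n^{-1}(A)$ is non-null. Iterate, and take a point common to the closures of the sets obtained. This proves (ii).

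Now suppose that $E_n$ is not onto for infinitely many $n$. Fix $U$, and let $(y_j)$ be dense in $\pi(U)$. We choose such indices $n_1<n_2<\cdots$, and balls $Y_j$ about $y_j$ of radius at most $1/j$. For $i<j$, put
$$Z_{ij}:=\pi_{n_i}\big(U\cap\pi_{n_j}^{-1}(Y_j)\big).$$
This lies in the bounded set $\pi_{n_i}(U)$. By taking $n_j$ large and $Y_j$ small, we can place it in any prescribed uniform neighbourhood of the proper affine subspace $\pi_{n_i}(\pi^{-1}(y_j))$. So we can arrange that $|Z_{ij}|\le2^{-j}|Y_i|$ for all $i<j$.

Put $H_{n_i}:=Y_i\setminus\bigcup_{j>i}Z_{ij}$, and $H_n:=\emptyset$ for the other $n$. These sets are essentially dense in $\pi(U)$. But each $z\in U$ has $\pi_nz\in H_n$ for at most one $n$, so (ii) fails. $\square$

The examples of Lekkerkerker and Haight concern lattices in $\mathbb R$. The same method shows that they have no analogue in higher dimensions, even among sets of arbitrarily small measure.

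**Corollary 3.** *Let $k\ge2$, and let $H\subseteq\mathbb R^k$ be measurable, with positive measure outside every ball. For a dense set of matrices $X\in GL_k(\mathbb R)$, the lattice $X\mathbb Z^k$ has infinitely many points in $H$.*

**Proof.** Choose $y_j$ with $|y_j|\to\infty$ and $y_j/|y_j|\to\omega$, such that $H$ is non-null in the unit ball about each $y_j$. Let $V$ be an open ball of matrices with closure in $GL_k(\mathbb R)$. Suppose that
$$P=\{X\in V:\ Xv_i\in A_i\ \ (i\le r)\}$$
is non-null, where $v_i\in\mathbb Z^k\setminus\{0\}$ and the $A_i\subseteq H$ are compact.

For almost every $X_0\in P$, each $X_0v_i$ is a density point of $A_i$ and is not parallel to $\omega$. Fix such an $X_0$, and put $v:=X_0^{-1}\omega$. No $v_i$ is parallel to $v$, so each map $X\mapsto Xv_i$ sends $\Lambda:=\{X:Xv=\omega\}$ onto $\mathbb R^k$. Hence $X_0$ is a density point of $P\cap\Lambda$ in $\Lambda$.

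Let $w_j\in\mathbb Z^k$ be nearest to $X_0^{-1}y_j$, so that $w_j/|y_j|\to v$. The affine spaces $\{X:Xw_j=y\}$ converge to $\Lambda$, uniformly for $|y-y_j|\le1$. By Proposition 1, they all meet $P$ in positive measure once $j$ is large.

So we may add a condition $Xw_j\in A$, with $w_j$ a new lattice vector and $A\subseteq H$ compact, and keep a non-null set. Iterate, and take a point common to the closures. $\square$

## 7. Complements.

7.1 *The exceptional null set.* This cannot be dispensed with. Let $y_j\to\infty$ be linearly independent over $\mathbb Q$. No arithmetic progression contains three of these points. So the indicator of $\{y_j\}$ tends to $0$ along every progression, but has no ordinary limit.

7.2 *Almost-everywhere hypotheses.* In Corollary 1, 'every' cannot be weakened to 'almost every'. For any $H$ of finite measure and any $\lambda>0$,
$$\int_0^\lambda\sum\nolimits_n1_H(n\lambda+u)\,du\le|H|<\infty.$$
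So $1_H(n\lambda+u)\to0$ for almost all $(\lambda,u)$, although $H$ may be non-null in every half-line. The points found in Theorem 1 may thus form a null set. They also form a meagre set when the $H^j_n$ are nowhere dense.

7.3 *The directions.* It is not enough in Theorem 1 that the coefficients of $u$ be distinct. Let $(\theta_n)$ be distinct and dense in $\mathbb R$. We construct a function $\omega$, with Lipschitz constant at most $1/2$, whose level sets $H_n:=\{\omega=\theta_n\}$ are essentially dense.

Start from the zero function. At stage $j$, alter the current piecewise linear function on a short subinterval of the $j$th rational interval, so that it acquires a flat piece at a new value $\theta_n$. Keep all slopes below $1/2$ in modulus. If the subintervals shrink fast enough, a non-null part of each flat piece survives in the limit $\omega$.

For $|u|\le1$, the equation $s=t+\omega(s)u$ has exactly one solution. If $t+\theta_nu\in H_n$, then $t+\theta_nu$ is that solution, and this determines $\theta_n$. So each such $(t,u)$ makes at most one visit. We do not know exactly which non-convergent sequences may replace $(\varepsilon_n)$.

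7.4 *Category.* For functions with the Baire property, the perturbation is unnecessary. With 'meagre' in place of 'null', Theorem 1 holds with $u=0$, since each tail union of the $H^j_n$ is comeagre in $I$.

Beyond Theorem 1, the proofs of Theorems 2 and 4 use only that the negligible sets form an affine-invariant $\sigma$-ideal containing no interval. So the unperturbed hypotheses of Theorem 4 make such an $f$ equal, off one meagre set, to a function satisfying (GRV). Compare [BinO3, Th. 1, 4, 5].

7.5 *The Erdős similarity problem.* Our results place infinitely many terms of an affine image in a measurable set. Placing *all* terms there is a different problem, which we do not settle. Yip [Yip] has shown that every unbounded set has all its affine copies excluded from some set of nearly full measure in each unit interval. For null sequences the corresponding statement is Erdős's similarity conjecture. It has been proved for geometric progressions ([Ope]; see [IosY]) and remains open in general.
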